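\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\bu}{\mathbf{u}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{hypothesis}[definition]{Hypothesis}
\newtheorem{notations}[definition]{Notations}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{Upstream influence for the water waves equations and generation of solitons by a transcritical forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

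\begin{document}
\maketitle

\begin{abstract}
We prove lower bounds for the disturbance that a steadily moving pressure sends ahead of itself in water of finite depth. For the full water waves equations they hold on time intervals of any length, as long as the elevation and the slope of the surface stay below a fixed constant. At subcritical speeds, the mean volume sent upstream is at least a multiple of the work done against the wave resistance, as predicted by Benjamin. In an explicit range of speeds around the critical one, both the resistance and the upstream surge are unavoidable, and we estimate their size. For the forced Korteweg-de Vries equation we prove, with no a priori bound on the solution, that the number of solitons upstream grows linearly in time. For this equation the range of speeds is optimal on the supercritical side.
\end{abstract}

\section{Introduction}
\subsection{Motivations}

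This paper deals with the long time behaviour of a layer of water, initially at rest, over which a localised pressure travels at constant speed. Away from the critical speed, linear theory predicts a steady wake behind the pressure, or no wake at all, and still water far ahead. Benjamin \cite{Benjamin} argued that the last prediction fails at second order in the amplitude: a wave resistance must come with a surge that runs ahead of the obstacle. He called this \emph{upstream influence}. His argument is an impulse balance which presupposes the form of the flow, namely a uniform wave train and uniform surges. McIntyre's study of stratified and rotating fluids \cite{McIntyre} shows how much the conclusion can depend on such a description.

The effect is much stronger when the pressure moves at nearly the speed of long waves. Computations and experiments then show a steady forcing that sheds solitary waves upstream, one after another, apparently for ever. See Akylas \cite{Akylas}, Cole \cite{Cole}, Wu \cite{Wu} and Lee, Yates \& Wu \cite{LYW}. The usual model is the forced Korteweg-de Vries equation (fKdV). Miles \cite{Miles} found, for a point forcing, a range of speeds with no admissible steady flow. Grimshaw \& Smyth \cite{GS} described the unsteady flow by formal hydraulic and modulation theories.

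The rigorous results that we know of concern other questions. Bona \& Zhang \cite{BZ} solved the Cauchy problem for fKdV. Iguchi \cite{Iguchi} justified this model on the KdV time scale, and Melinand \cite{Melinand} studied the Cauchy problem and the Proudman resonance for water waves under a moving pressure. Steady forced waves were constructed by Mielke \cite{Mielke} and Wheeler \cite{Wheeler}. To our knowledge, there was no proof of upstream influence for the water waves equations, and no proof that the generation of solitons goes on indefinitely, even for fKdV. We address both problems without assuming any asymptotic form for the solution.

Our method is to follow two approximate Riemann invariants, the sum and the difference of the discharge and the elevation. Up to dispersive corrections, they are transported at speeds $\pm1$, with the radiation stress of Longuet-Higgins \& Stewart \cite{LHS} as nonlinear flux. We show that this stress is positive up to a time derivative. Near the critical speed, this yields a correction of the right-going invariant whose integral upstream increases at an explicit rate.

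Several ingredients are borrowed. The conservation laws go back to Benjamin \& Olver \cite{BO}. Rellich identities and equipartition of energy were used for water waves by Alazard, Ifrim \& Tataru \cite{AIT} and by Alazard \& Zuily \cite{AZ}. Completing a square against a weight is the test function method of Baras \& Pierre \cite{BP} and Mitidieri \& Pohozaev \cite{MP}, and our threshold \eqref{threshold} is of the same type as the existence criterion in \cite{BP}.

\subsection{Main results}

We take the depth, the gravity and the density equal to one. The equations are
\begin{equation}\label{WW}
\begin{cases}
\partial_t\zeta=\mathcal G[\zeta]\psi,\\
\partial_t\psi+\zeta+N+p(x-ct)=0,\\
(\zeta,\psi)|_{t=0}=(0,0),
\end{cases}
\qquad
N=\frac12\psi_x^2-\frac{(\mathcal G[\zeta]\psi+\zeta_x\psi_x)^2}{2(1+\zeta_x^2)}.
\end{equation}
Here
\begin{itemize}
\item The fluid fills $\Omega(t)=\{(x,z):\ x\in\R,\ -1<z<\zeta(t,x)\}$, and $h=1+\zeta$ is its depth.
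\item The velocity is $\bu=(u,w)=\nabla\phi$, where $\phi$ is harmonic, $\phi=\psi$ on the surface and $w=0$ on the bottom. We set $\mathcal G[\zeta]\psi=(w-\zeta_xu)|_{z=\zeta}$.
\item The pressure $p\in C_c^\infty(\R)$ moves to the right with speed $c>0$. Upstream means $x>ct$, and the critical speed is $c=1$.
\end{itemize}
See \cite{Lannes,Melinand} for the local theory. We make one assumption on the solution.

\begin{hypothesis}[$H_\delta$]
The solution belongs to $C^1([0,T];H^k(\R)^2)$ for all $k$, and
\[
|\zeta|+|\zeta_x|\le\delta\quad\text{on }[0,T]\times\R .
\]
\end{hypothesis}

No bound is imposed on the velocity, on the curvature or on $T$.

\begin{notations}
The energy density, the energy and its maximum are
\[
e=\frac12\zeta^2+\frac12\int_{-1}^{\zeta}|\bu|^2\,dz,\qquad E(t)=\int_\R e\,dx,\qquad E_*=\sup_{[0,T]}E .
\]
The wave resistance and the excess volume upstream are
\[
D(t)=-\int_\R\zeta(t,x)\,p'(x-ct)\,dx,\qquad V(t)=\int_{ct}^\infty\zeta(t,x)\,dx .
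\]
The last integral is an improper one, see Remark \ref{improper}.
\end{notations}

The Hamiltonian structure of \eqref{WW} gives $E'=-\int p\,\partial_t\zeta$, hence
\begin{equation}\label{work}
E(t)+\int_\R p(x-ct)\,\zeta\,dx=c\int_0^tD(s)\,ds .
\end{equation}
Thus $E$ is the work done against the wave resistance, up to a bounded term. Our first result covers all subcritical speeds.

\begin{theorem}\label{thm sub}
There is an absolute constant $\delta_0>0$ with the following property. Let $0<c<1$ and $p\in C_c^\infty(\R)$. If the solution of \eqref{WW} satisfies $(H_{\delta_0})$, then
\[
\frac1T\int_0^TV\,dt\ \ge\ \frac{1-c}{2c(1+c)}\cdot\frac1T\int_0^TE\,dt-C\sqrt{1+E_*},
\]
where $C$ depends only on $c$ and $p$.
\end{theorem}

Since $D$ is bounded, \eqref{work} gives $E_*\le C(1+T)$, and Benjamin's prediction follows.

\begin{corollary}
Let $0<c<1$, assume $(H_{\delta_0})$ for every $T$, and set $\overline D=\liminf_{t\to\infty}\frac1t\int_0^tD$. Then
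\[
\liminf_{T\to\infty}\frac{2}{T^2}\int_0^TV\,dt\ \ge\ \frac{1-c}{2(1+c)}\,\overline D .
\]
\end{corollary}

Near the critical speed we can also prove that the resistance does not vanish. The relevant range of speeds is given by a variational formula.

\begin{definition}\label{def weight}
A \emph{weight} is a smooth positive function $\omega$ on $\R$ with integral one, such that $\omega^{(k)}/\omega$ is bounded for $k\le3$ and $\limsup_{|x|\to\infty}\sgn(x)\,\omega'/\omega<0$. For $f\in C_c^\infty(\R)$ we define $\Delta_*\ge0$ by
\begin{equation}\label{threshold}
\Delta_*^2=\sup_{\omega}J(\omega),\qquad J(\omega)=\int_\R\Big(\frac32\,\omega f-\frac{(\omega'')^2}{36\,\omega}\Big)dx .
\end{equation}
\end{definition}

An example of a weight is $\pi^{-1}\sech$. For any weight, as $\ell\to\infty$,
\[
J\big(\ell^{-1}\omega(\cdot/\ell)\big)=\frac{3\,\omega(0)}{2\ell}\int_\R f+o(\ell^{-1}).
\]
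Hence the supremum is nonnegative, and \emph{$\Delta_*>0$ whenever $\int f>0$}. Clearly $\Delta_*^2\le\frac32\max f$.

\begin{theorem}\label{thm trans}
Let $f\in C_c^\infty(\R)$, $|\Delta|<\Delta_*$ and $\eta>0$. There exist $\delta,\theta\in(0,1)$ such that the following holds for all $0<\eps\le\delta^2$. Let
\[
p(y)=\eps^2f(\sqrt\eps\,y),\qquad c=1+\eps\Delta,
\]
and assume that the solution of \eqref{WW} satisfies $(H_\delta)$ for some $T\ge\theta^{-1}\eps^{-3/2}$. Then
\begin{gather}
\frac{2}{T^2}\int_0^TV\,dt\ \ge\ \Big(\frac{\Delta_*^2-\Delta^2}{3}-\eta\Big)\eps^2,\label{volume}\\
\theta\,\eps^3T\ \le\ \int_{(c+\theta\eps)T}^\infty e(T,x)\,dx\ \le\ E(T)\ \le\ \theta^{-1}\eps^3T.\label{energy}
\end{gather}
\end{theorem}

So the mean wave resistance has size $\eps^3$, and a fixed fraction of the work is found ahead of the pressure, at a distance at least proportional to time. The expected sizes of $\zeta$ and $\zeta_x$ are $\eps$ and $\eps^{3/2}$, whereas $\delta$ does not depend on $\eps$. The theorem is therefore an alternative: either the surge goes on for ever, or the surface loses its smoothness, or its elevation or slope reaches a size independent of $\eps$.

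In this regime the formal limit of $\zeta/\eps$, in the variables $\sqrt\eps(x-ct)$ and $\eps^{3/2}t$, solves the fKdV equation
\begin{equation}\label{fKdV}
\partial_tv+\partial_x\Big(-\Delta v+\frac34v^2+\frac16v_{xx}+\frac12f\Big)=0 .
\end{equation}
For $v_0\in H^\infty(\R)$ it has a unique global solution, continuous in time with values in every $H^k(\R)$ \cite{BZ}. The solitons carried by $v(t)$ correspond to the negative eigenvalues of
\[
L(t)=-\partial_x^2-\tfrac32v(t,\cdot).
\]
If the forcing is switched off and $v(t)$ decays fast enough, each eigenvalue $-\kappa^2$ gives rise to a soliton of height $\frac43\kappa^2$ \cite{ES}. We write $\mathcal N_\kappa(t,I)$ for the number of eigenvalues $\le-\kappa^2$ of $L(t)$ on an interval $I$, with Dirichlet conditions.

\begin{theorem}\label{thm kdv}
Let $f\in C_c^\infty(\R)$.
\begin{enumerate}
\item If $|\Delta|<\Delta_*$, there are $\kappa,\theta>0$, depending only on $f$ and $\Delta$, such that every solution of \eqref{fKdV} with $v_0\in H^\infty(\R)$ satisfies, for all large $t$,
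\[
\theta t\ \le\ \mathcal N_\kappa\big(t,(\theta t,t/\theta)\big)\ \le\ \mathcal N_\kappa(t,\R)\ \le\ t/\theta .
\]
Moreover
\[
\liminf_{t\to\infty}\frac1t\int_0^\infty\big(v(t)-v_0\big)\,dx\ \ge\ \frac{\Delta_*^2-\Delta^2}{3}.
\]
\item If $\Delta>0$ and $\Delta\ge\Delta_*$, then \eqref{fKdV} has a stationary solution in $H^\infty(\R)$.
\end{enumerate}
\end{theorem}

At supercritical speeds this is a dichotomy. Either there is a localised steady state, or every solution emits solitons upstream at a positive rate.

\begin{remark}
\begin{itemize}
\item For a wide forcing $f(\cdot/\rho)$ with $\rho\to\infty$, weights of width $\sqrt\rho$ show that $\Delta_*^2\to\frac32\max f$. The range of speeds and the rate $\frac13(\Delta_*^2-\Delta^2)$ then agree with the hydraulic theory of \cite{GS}.
\item Theorems \ref{thm sub} and \ref{thm trans} are conditional on $(H_\delta)$: we do not prove global regularity for \eqref{WW}. At subcritical speeds outside the range of Theorem \ref{thm trans}, we do not prove that the resistance is nonzero. Theorem \ref{thm kdv} counts the solitons, but does not show that their emission is periodic.
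\end{itemize}
\end{remark}

\subsection{Outline}
Section \ref{sec local} gives the balance laws for the two Riemann invariants and the positivity of the radiation stress. Theorem \ref{thm sub} is deduced in Section \ref{sec sub}. In Section \ref{sec trans} we construct a monotone quantity and prove Theorem \ref{thm trans}. Section \ref{sec kdv}, which can be read on its own, contains the proof of Theorem \ref{thm kdv}. Some elementary tools are gathered in the appendix.

\section{Riemann invariants and radiation stress}\label{sec local}

We assume $(H_\delta)$ with $\delta\le1/2$.

\begin{notations}
We write $y=x-ct$, and $p$, $p'$ are evaluated at $y$. The symbols $\int$ and $\iint$ denote integrals over $\R$ and $\Omega(t)$. The bottom velocity is $u_b=u|_{z=-1}$, and
\[
Q=\int_{-1}^\zeta u\,dz,\quad Q_2=\int_{-1}^\zeta\frac{(z+1)^2}{2}u\,dz,\quad Z=\frac{h^3-1}{6},\quad
S=\frac12\zeta^2+\int_{-1}^\zeta(u^2-w^2)\,dz .
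\]
We call $S$ the radiation stress. Note that $|S|\le2e$ and $\zeta^2+Q^2+Q_2^2+Z^2\le Ce$.

A \emph{step} is a smooth nondecreasing function going from $0$ to $1$, whose first three derivatives decay exponentially. We fix a step $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set $\chi_R=\chi(\cdot/R)$. In Sections \ref{sec local} to \ref{sec trans}, steps are evaluated at $y$.
\end{notations}

\subsection{From mass and momentum to the Riemann invariants}

\begin{lemma}\label{balance}
For $\Xi(t,x)$ smooth and compactly supported in $x$,
\begin{align}
\ddt\int\Xi\zeta&=\int(\Xi_t\zeta+\Xi_xQ),\label{mass}\\
\ddt\iint\big(\Xi u-(z+1)\Xi_xw\big)&=\int\big(\Xi_tQ+\Xi_x(\zeta+S+p)-\Xi\zeta p'\big)-\iint(z+1)(\Xi_{xt}w+\Xi_{xx}uw).\label{momentum}
\end{align}
\end{lemma}

\begin{proof}
The first identity is $\partial_t\zeta+\partial_xQ=0$. For the second, the velocity solves the Euler equations with a pressure $P$ equal to $p$ on the surface. For a vector field $X=(X_1,X_2)$, the transport theorem gives
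\[
\ddt\iint\bu\cdot X=\iint\big(\bu\cdot\partial_tX+\bu\cdot(\bu\cdot\nabla)X-X_2-\nabla P\cdot X\big).
\]
Take $X=(\Xi,-(z+1)\Xi_x)$, which is divergence free and tangent to the bottom. Then
\begin{gather*}
\bu\cdot(\bu\cdot\nabla)X=\Xi_x(u^2-w^2)-(z+1)\Xi_{xx}uw,\qquad
-\iint X_2=\int\Xi_x\big(\zeta+\tfrac12\zeta^2\big),\\
-\iint\nabla P\cdot X=\int p\,\partial_x(h\Xi)=\int(\Xi_xp-\Xi\zeta p').\qedhere
\end{gather*}
\end{proof}

\begin{remark}\label{improper}
For $\Xi=\chi_R-\chi_{R'}$ with $R'\ge R$, the right-hand sides of \eqref{mass} and \eqref{momentum} are $O(R^{-1/2})$ as $R\to\infty$, uniformly on $[0,T]$. The data vanish, so $\int(\chi_R-\chi_{R'})\zeta$ and $\int(\chi_R-\chi_{R'})Q$ tend to zero. Integrals of $\zeta$ or $Q$ extending to $+\infty$ are therefore well defined by inserting the factor $1-\chi_R$ and letting $R\to\infty$. With this convention, Lemma \ref{balance} extends to test functions that converge exponentially fast, with their derivatives, to $0$ at $-\infty$ and to a function of $t$ at $+\infty$.
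\end{remark}

The next lemma concerns the right-going invariant $Q+c\zeta$, with its dispersive corrections.

\begin{lemma}\label{riemann}
For a step $\Phi$, let
\[
\mathcal R[\Phi]=\int\Phi\,(Q+c\zeta)-\iint(z+1)\Phi'w-c\int\Phi''Z .
\]
Then
\begin{equation}\label{dR}
\ddt\mathcal R[\Phi]=\int\Big(\Phi'\big(S+p+(1-c^2)\zeta\big)+\Phi'''(c^2Z-cQ_2)-\Phi\zeta p'\Big)-\iint(z+1)\Phi''uw .
\end{equation}
\end{lemma}

\begin{proof}
Take $\Xi=\Phi(y)$ and add $c$ times \eqref{mass} to \eqref{momentum}. The terms in $Q$ cancel on the right. It remains to treat $c\iint(z+1)\Phi''w$. Integrating by parts in $z$ and using $w_z=-u_x$, we find
\[
\int_{-1}^\zeta(z+1)w\,dz=\frac{h^2}{2}(w-\zeta_xu)|_{z=\zeta}+\partial_xQ_2=\partial_tZ+\partial_xQ_2 .
\]
Hence $\iint(z+1)\Phi''w=\ddt\int\Phi''Z+\int\Phi'''(cZ-Q_2)$.
\end{proof}

To separate the elevation from the discharge we integrate along both families of characteristics.

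\begin{lemma}\label{characteristics}
For a step $\Phi$, let $\Xi^\pm(t,x)=\int_0^{T-t}\Phi\big(y+(\pm1-c)\tau\big)\,d\tau$. Then
\begin{equation}\label{averaged}
\int_0^T\!\!\int\Phi\,(Q\pm\zeta)=\int_0^T\!\!\int\big(\Xi^\pm_x(S+p)-\Xi^\pm\zeta p'\big)-\int_0^T\!\!\iint(z+1)(\Xi^\pm_{xt}w+\Xi^\pm_{xx}uw).
\end{equation}
If $c\ne\pm1$, we have
\begin{equation}\label{Xix}
\Xi_x^\pm=\frac{\Phi\big(y+(\pm1-c)(T-t)\big)-\Phi(y)}{\pm1-c}\in\Big[0,\frac1{|1\mp c|}\Big].
\end{equation}
The formula for $\Xi_x^-$ also holds when $c=1$.
\end{lemma}

\begin{proof}
We have $(\partial_t\pm\partial_x)\Xi^\pm=-\Phi(y)$ and $\Xi^\pm(T,\cdot)=0$. Integrate \eqref{momentum}$\,\pm\,$\eqref{mass} over $[0,T]$. There is no boundary term, since the fluid starts from rest. Formula \eqref{Xix} follows by direct integration.
\end{proof}

\subsection{Positivity of the radiation stress}

Let $\omega$ be a weight, and let $\ell\ge1/\delta$, $|\sigma|\le2$ and $x_0\in\R$. We set
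\[
a(t,x)=\frac1\ell\,\omega\Big(\frac{x-x_0-\sigma t}{\ell}\Big),\qquad |g|_a^2=\int ag^2,\qquad K=\iint a|\bu|^2,\qquad A=|\zeta|_a^2+|u_b|_a^2 .
\]
Primes on $a$ denote derivatives in $x$, so that $|a'|\le Ca/\ell\le C\delta a$. We also introduce the local virial
\[
\mathcal Y=\int a\,\zeta\,(\psi-m),\qquad m(t)=\int a\psi .
\]

\begin{proposition}\label{stress}
There are $\delta_1,C_0>0$, depending only on $\omega$, such that for $\delta\le\delta_1$
\begin{gather}
\Big|\int aS-\frac12|\zeta|_a^2-|u_b|_a^2\Big|\le C_0\delta K,\label{S}\\
\ddt\mathcal Y\ge\frac12K-C_0\big(A+|p|_a^2\big),\qquad |\mathcal Y|\le C_0\,\ell\int ae .\label{virial}
\end{gather}
\end{proposition}

\begin{proof}
Apply the Rellich identity (Proposition \ref{rellich}) to $F=a(\zeta-z)$, which vanishes on the surface. We get
\[
\iint a(u^2-w^2)=\int ahu_b^2-2\iint uwF_x,\qquad |F_x|\le C\delta a .
\]
This gives first $|u_b|_a^2\le CK$, and then \eqref{S}.

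Let $\phi_b=\phi|_{z=-1}$. We have $|\phi-\phi_b|\le\int_{-1}^\zeta|w|\,dz$ and $\partial_x\phi_b=u_b$. The Poincar\'e inequality (Proposition \ref{poincare}) applied to $\phi_b$ therefore yields
\begin{equation}\label{potential}
|\psi-m|_a+\Big(\iint a(\phi-m)^2\Big)^{1/2}\le C\big(\ell\,|u_b|_a+\sqrt K\big).
\end{equation}
The right-hand side is at most $C\ell\sqrt K$, which proves the bound on $|\mathcal Y|$.

Let $\tilde\zeta=\zeta-\int a\zeta$, so that $|\tilde\zeta|\le2\delta$ and $|\tilde\zeta|_a\le|\zeta|_a$. By Green's formula,
\[
\int a(\psi-m)\,\mathcal G[\zeta]\psi=K+\iint a'(\phi-m)u .
\]
Moreover $m'=-\sigma\int a'(\psi-m)-\int a(\zeta+p+N)$. Consequently
\[
\ddt\mathcal Y=K+\iint a'(\phi-m)u-\sigma\int a'\tilde\zeta(\psi-m)-\int a\tilde\zeta(\zeta+p)-\int a\tilde\zeta N .
\]
By \eqref{potential}, the two terms containing $a'$ are bounded by
$C(|u_b|_a+\delta\sqrt K)(|\zeta|_a+\sqrt K)$.
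The next term is bounded by $2|\zeta|_a^2+|p|_a^2$. For the last one, we use Proposition \ref{rellich} with $F=a\tilde\zeta(z+1)/h$. This function vanishes on the bottom and satisfies $|\nabla F|\le C\delta a$, so $|\int a\tilde\zeta N|\le C\delta K$. Altogether
\[
\ddt\mathcal Y\ge(1-C\delta)K-C\sqrt{AK}-C\big(A+|p|_a^2\big).
\]
Young's inequality gives \eqref{virial} when $\delta$ is small.
\end{proof}

\section{From wave resistance to upstream influence}\label{sec sub}

We now prove Theorem \ref{thm sub}. Take $\omega=\pi^{-1}\sech$ in Proposition \ref{stress}, and set
\[
\delta=\delta_0=\min\big(\tfrac12,\ \delta_1,\ (2C_0)^{-2}\big),\qquad \ell=1/\delta_0,\qquad \sigma=0 .
\]
Combining \eqref{S} and \eqref{virial}, we obtain for every centre $x_0$
\begin{equation}\label{positive}
\int aS+2C_0\delta_0\ddt\mathcal Y\ge-|p|_a^2 .
\end{equation}

In this section the constants depend only on $c$ and $p$. Choose $R_0\ge1$ such that $p$ is supported in $[-R_0,R_0]$, and let $R=R_0\sqrt{1+E_*}$. We use Lemma \ref{characteristics} with $\Phi=\chi_R$. By \eqref{Xix}, the functions $\Xi^\pm_{xx}$ and $\Xi^\pm_{xt}$ are $O(R^{-1})$ in $L^\infty$ and $O(R^{-1/2})$ in $L^2$.

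\begin{lemma}\label{macro}
We have $\displaystyle\int_0^T\!\!\int\Xi_x^+S\ge-CTR$.
\end{lemma}

\begin{proof}
Multiply \eqref{positive} by $b(t,x_0)=\Xi_x^+(t,x_0)\ge0$ and integrate in $x_0$ and $t$. Since $|b_x|\le C/R$,
\[
\Big|\int b(t,x_0)\,a\,dx_0-b(t,x)\Big|\le C/R .
\]
So the first term equals $\int_0^T\!\int bS+O(TE_*/R)$. In the second term we integrate by parts in time. We have $b=0$ at $t=T$, $\mathcal Y=0$ at $t=0$, $|b_t|\le C/R$, and $\int|\mathcal Y|\,dx_0\le CE_*$ by \eqref{virial}. This term is thus also $O(TE_*/R)$. The right-hand side is $O(T)$, because $\int|p|_a^2\,dx_0=\|p\|_{L^2}^2$. Finally $E_*/R\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sub}]
In \eq{}\eqref{averaged}, the last integral is $O\big(T\sqrt{E_*/R}+TE_*/R\big)=O(TR)$, and the term $\Xi^\pm_xp$ contributes $O(T)$. On the support of $p$ we have $\Xi^-=0$ and $|\Xi^+-(T-t)|\le3R/(1-c)$. Since $\zeta$ is bounded, \eqref{work} gives
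\[
-\int_0^T\!\!\int\Xi^+\zeta p'=\int_0^T(T-t)D\,dt+O(TR)=\frac1c\int_0^TE\,dt+O(TR).
\]
By Lemma \ref{macro} for the first inequality below, and by $S\le2e$ and \eqref{Xix} for the second,
\[
\int_0^T\!\!\int\chi_R(Q+\zeta)\ge\frac1c\int_0^TE\,dt-CTR,\qquad
\int_0^T\!\!\int\chi_R(Q-\zeta)\le\frac{2}{1+c}\int_0^TE\,dt+CTR .
\]
We subtract, and note that $|V-\int\chi_R\zeta|\le R$ and $\frac1c-\frac2{1+c}=\frac{1-c}{c(1+c)}$.
\end{proof}

\section{The transcritical regime}\label{sec trans}

This section contains the proof of Theorem \ref{thm trans}. We fix a weight $\omega$ such that
\[
\gamma:=\tfrac13\big(J(\omega)-\Delta^2\big)>\max\Big(0,\ \frac{\Delta_*^2-\Delta^2}{3}-\frac\eta2\Big).
\]
We use Proposition \ref{stress} with $\ell=\eps^{-1/2}\ge1/\delta$, $\sigma=c$ and $x_0=0$, and we let $\Phi$ be the step with $\Phi'=a$. The constants $C$ depend on $f$, $\Delta$ and $\omega$, but not on $\eps$, $\delta$, $\theta$ or $T$. The number $\delta$ is reduced finitely many times. We note that
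\begin{equation}\label{sizes}
\int ap=\eps^2\int\omega f,\qquad |p|\le C\eps^2,\qquad |p'|\le C\eps^2a,\qquad |a''|\le C\eps a,\qquad |a'''|\le C\eps\delta a .
\end{equation}

\subsection{A monotone approximate Riemann invariant}

Define
\[
\Psi=\frac7{18}a'-\frac43\eps\Delta\,\Phi,\qquad r=\frac{a''}{9a}-\frac23\eps\Delta .
\]
Then $|r|\le C\eps$. Adding $\int\Psi\zeta$ to $\mathcal R[\Phi]$ distributes the linear terms optimally between $\zeta$ and $u_b$.

\begin{proposition}\label{monotone}
For $\delta$ small there is $\lambda\in[0,C\delta]$ such that $\mathcal W=\mathcal R[\Phi]+\int\Psi\zeta+\lambda\mathcal Y$ satisfies
\[
\ddt\mathcal W\ge(2\gamma-C\delta)\,\eps^2+\frac14|\zeta+r|_a^2 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal M=\mathcal R[\Phi]+\int\Psi\zeta$. By \eqref{dR} and \eqref{mass},
\[
\ddt\mathcal M=\int a(S+p)+\mathcal L-\int\Phi\zeta p'-\iint(z+1)a'uw,
\]
where
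\[
\mathcal L=\int\Big((1-c^2)a\zeta+\Psi'(Q-c\zeta)+a''(c^2Z-cQ_2)\Big).
\]
The last two terms in $\ddt\mathcal M$ are $O(\delta\eps^2)$ and $O(\delta K)$.

All the coefficients in $\mathcal L$ are $O(\eps a)$, and their derivatives are $O(\eps\delta a)$. We have $c=1+O(\eps)$, $1-c^2=-2\eps\Delta+O(\eps^2)$ and $Z=\frac12\zeta+O(\delta|\zeta|)$. By Proposition \ref{bottom} we may replace $Q$ by $u_b$ and $Q_2$ by $\frac16u_b$. Up to an error $O\big(\eps\delta(\sqrt A+\sqrt K)\big)$, the quantity $\mathcal L$ is thus equal to
\[
\int\Big(\big(-2\eps\Delta a-\Psi'+\tfrac12a''\big)\zeta+\big(\Psi'-\tfrac16a''\big)u_b\Big)=\int ar\,(\zeta+2u_b).
\]
Using \eqref{S} and completing the squares, we arrive at
\[
\ddt\mathcal M=\frac12|\zeta+r|_a^2+|u_b+r|_a^2+\int ap-\frac32|r|_a^2+O\big(\delta(A+K+\eps^2)\big).
\]
Since $\int\omega''=0$,
\[
\int ap-\frac32|r|_a^2=\eps^2\Big(\int\omega f-\frac1{54}\int\frac{(\omega'')^2}{\omega}-\frac23\Delta^2\Big)=2\gamma\eps^2 .
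\]
Let $B=|\zeta+r|_a^2+|u_b+r|_a^2$, so that $A\le2B+C\eps^2$. For some constant $C_1$ we have shown that
\[
\ddt\mathcal M\ge2\gamma\eps^2+\frac12B-C_1\delta(B+K+\eps^2).
\]
Take $\lambda=2C_1\delta$. By \eqref{virial}, $\lambda\ddt\mathcal Y\ge C_1\delta K-C\delta(B+\eps^2)$. Adding the two inequalities gives the result for small $\delta$.
\end{proof}

We take $\delta$ so small that $2\gamma-C\delta\ge\gamma$. Since $\mathcal W(0)=0$, it follows that
\begin{equation}\label{Wlower}
\mathcal W(t)\ge(2\gamma-C\delta)\,\eps^2t,\qquad \int_0^T|\zeta|_a^2\,dt\le C\,\mathcal W(T).
\end{equation}

\subsection{From monotonicity to the upstream surge}

Choose $R_0\ge1$ such that $f$ is supported in $[-R_0,R_0]$, and assume $\theta\le1/R_0$. The condition on $T$ reads $\ell\le\theta\eps T$. In particular $\chi_R$ vanishes on the support of $p$ when $R\ge\eps T$. We write
\[
E_*=X\eps^3T .
\]

\begin{lemma}\label{compare}
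For $0\le t\le T$, and for $R=\Lambda\eps T$ with $\Lambda\ge1$,
\begin{gather}
\Big|\mathcal W-\int\Phi(Q+\zeta)\Big|\le C\delta\,(X+\sqrt X)\,\eps^2T,\label{cmp}\\
\Big|\int\chi_R(Q+\zeta)\Big|\le C\big(X/\Lambda+\sqrt{X/\Lambda}+\delta\sqrt X\big)\eps^2T.\label{far}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Theta$ be either $\Phi$ or $\chi_R$. We claim that $|\int\Theta\zeta|\le C\sqrt{TE_*}$. If $\Theta=\chi_\rho$ with $\rho\ge T$, this follows from \eqref{mass}, since $\|\chi_\rho'\|_{L^2}\le C\rho^{-1/2}$. In the other cases we compare with $\chi_T$, using $\|\Theta-\chi_T\|_{L^2}\le C\sqrt T$.

Next, $\|\Theta'\|_{L^2}+\|\Theta''\|_{L^2}\le C\ell^{-1/2}\le C\eps\sqrt T$ and $|c-1|\le C\eps$. Hence
\[
\Big|\mathcal R[\Theta]-\int\Theta(Q+\zeta)\Big|+\Big|\int\Psi\zeta\Big|\le C\eps\sqrt{TE_*}\le C\delta\sqrt X\,\eps^2T .
\]
As $a\le C/\ell$, \eqref{virial} gives $|\mathcal Y|\le CE_*$, and \eqref{cmp} follows.

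For \eqref{far} we apply \eqref{dR} to $\chi_R$. The terms containing $p$ vanish and $R^{-2}\le\eps$, so that
\[
|\mathcal R[\chi_R]|\le CT\big(E_*/R+\eps\sqrt{E_*/R}\big)=C\big(X/\Lambda+\sqrt{X/\Lambda}\big)\eps^2T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm trans}]
\emph{Upper bound on the energy.} Take $\Lambda=1$, so that $R=\eps T$. Then
\[
\Big|\int(\Phi-\chi_R)(Q+\zeta)\Big|\le C\sqrt{RE_*}=C\sqrt X\,\eps^2T .
\]
Lemma \ref{compare} therefore gives $\mathcal W(T)\le C(X+\sqrt X)\eps^2T$. On the other hand, $|D|\le C\eps^2|\zeta|_a$ by \eqref{sizes}, and $\|p\|_{L^2}^2\le C\eps^{7/2}$. From \eqref{work} and \eqref{Wlower} we get
\[
E_*\le C\eps^2\sqrt{T\,\mathcal W(T)}+C\eps^{7/2}.
\]
Thus $X\le C(X+\sqrt X)^{1/2}+C$, which forces $X\le C$. This is the upper bound in \eqref{energy}. By \eqref{Wlower} and \eqref{cmp}, we now have
\begin{equation}\label{right}
\int\Phi(Q+\zeta)\ge2\gamma\eps^2t-C\delta\eps^2T,\qquad0\le t\le T .
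\end{equation}

\emph{Lower bound on the energy upstream.} Fix $\Lambda$ large, and then $\delta$ small. With $R=\Lambda\eps T$, \eqref{right} and \eqref{far} give at time $T$
\[
\int(\Phi-\chi_R)(Q+\zeta)\ge\gamma\eps^2T .
\]
The squared $L^2$ norm of $\Phi-\chi_R$ is at most $C(\ell+\theta\eps T)\le C\theta\eps T$ on $\{y\le\theta\eps T\}$, and at most $C\Lambda\eps T$ on the whole line. By the Cauchy-Schwarz inequality,
\[
\gamma\eps^2T\le C\sqrt\theta\,\eps^2T+C\Big(\Lambda\eps T\int_{y>\theta\eps T}e\,dx\Big)^{1/2}.
\]
For small $\theta$ this proves the lower bound in \eqref{energy}.

\emph{The volume.} We use \eqref{averaged} with the minus sign. By \eqref{Xix}, the functions $\Xi_x^-$ and $\Xi^-_{xx}$ are bounded, and $\|\Xi^-_{xt}\|_{L^2}\le C\ell^{-1/2}$. On the support of $p$ we have $0\le\Xi^-\le\int_{-\infty}^y\Phi\le C\ell$. Since $\|p\|_{L^1}+\ell\|p'\|_{L^1}\le C\eps^{3/2}$ and $T\ge\eps^{-3/2}$,
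\[
\Big|\int_0^T\!\!\int\Phi(Q-\zeta)\Big|\le CT\big(E_*+\eps^{3/2}+\ell^{-1/2}\sqrt{E_*}\big)\le C\eps^{5/2}T^2\le C\delta\eps^2T^2 .
\]
Together with \eqref{right}, this yields
\[
\frac2{T^2}\int_0^T\!\!\int\Phi\zeta\ge(\gamma-C\delta)\,\eps^2 .
\]
Finally $|V-\int\Phi\zeta|\le C\sqrt{\ell E_*}\le C\sqrt\theta\,\eps^2T$. We obtain \eqref{volume} by taking $\delta$ and $\theta$ small enough.
\end{proof}

\section{The forced Korteweg-de Vries equation}\label{sec kdv}

Here we prove Theorem \ref{thm kdv}. Weights and steps are now functions of $x$, and $f$ is supported in $[-R_0,R_0]$ with $R_0\ge1$. For a weight $\omega$ we write $|g|_\omega^2=\int\omega g^2$ and $r=\frac{\omega''}{9\omega}-\frac23\Delta$. Two integrations by parts show that, for all $v\in H^2(\R)$,
\begin{equation}\label{flux}
\int\omega\Big(-\Delta v+\frac34v^2+\frac16v_{xx}+\frac12f\Big)=\frac34|v+r|_\omega^2+\frac13\big(J(\omega)-\Delta^2\big).
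\end{equation}

\subsection{From the mass flux to the number of solitons}

Assume $|\Delta|<\Delta_*$. Fix a weight with $\gamma=\frac13(J(\omega)-\Delta^2)>0$, and let $\Phi$ be the step with $\Phi'=\omega$. The constants depend only on $f$, $\Delta$ and $\omega$. Set
\[
M(t)=\int\Phi\,(v(t)-v_0),\qquad P(t)=\sup_{s\le t}\|v(s)\|_{L^2}^2 .
\]
For $R\ge R_0$, testing \eqref{fKdV} against $\chi_R$ gives
\begin{equation}\label{ramp}
\Big|\int\chi_R\,(v(t)-v_0)\Big|\le Ct\big(P(t)/R+\sqrt{P(t)/R}\big).
\end{equation}
As in Remark \ref{improper}, the same bound for $\chi_R-\chi_{R'}$ gives a meaning to the improper integrals. The derivative of $M$ is the left-hand side of \eqref{flux}. Hence
\begin{equation}\label{Mlower}
M(t)\ge\gamma t,\qquad \int_0^t|v|_\omega^2\,ds\le C\,M(t).
\end{equation}

\begin{lemma}\label{L2}
For $t\ge R_0$ we have $P(t)\le C\big(t+\|v_0\|_{L^2}^2\big)$.
\end{lemma}

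\begin{proof}
We have $\ddt\|v\|_{L^2}^2=-\int vf'\le C|v|_\omega$, so that $P\le\|v_0\|_{L^2}^2+C\sqrt{tM}$. Taking $R=t$ in \eqref{ramp} and using $\|\Phi-\chi_t\|_{L^2}\le C\sqrt t$, we get $M\le C(P+\sqrt{tP})\le C(P+t)$. Therefore $P\le\|v_0\|_{L^2}^2+C\sqrt{t(P+t)}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm kdv}]
From now on $t$ is large, depending on $v_0$, so that $P(t)\le Ct$. Then
\[
\int_0^\infty(v(t)-v_0)\,dx=M(t)+O(\sqrt t).
\]
The lower bound on this integral follows from \eqref{Mlower}, because $J(\omega)$ can be taken arbitrarily close to $\Delta_*^2$.

We now locate the mass. Let $b=\chi_{\rho t}-\chi_{\Lambda t}$ with $0<\rho<1<\Lambda$. This function takes values in $[0,1]$ and is supported in $[\rho t,2\Lambda t]$. By \eqref{ramp} and the Cauchy-Schwarz inequality,
\[
\Big|M(t)-\int b\,v(t)\Big|\le C\big(\Lambda^{-1/2}+\rho^{1/2}\big)t+O(\sqrt t).
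\]
We fix $\Lambda$ large and $\rho$ small, so that $\int b\,v(t)\ge\gamma t/2$ for large $t$.

Let $\kappa^2=\gamma/(12\Lambda)$. Choose $\ell>0$ and a real function $g\in C_c^\infty(-\ell,\ell)$ with $\|g\|_{L^2}=1$ and $\|g'\|_{L^2}^2\le\kappa^2/2$. Define the local means
\[
m(x_0)=\int g(x-x_0)^2\,v(t,x)\,dx .
\]
Then $\|m\|_{L^2}^2\le Ct$. Moreover
\[
\Big|\int bm-\int bv\Big|\le\ell\,\|b'\|_{L^2}\|v\|_{L^2}=O(1),
\]
so $\int bm\ge\gamma t/3$ for large $t$. Let $\mathcal A=\{x_0\in[\rho t,2\Lambda t]:\ m(x_0)\ge\kappa^2\}$. Splitting the integral, we find
\[
\frac{\gamma t}{3}\le2\Lambda t\kappa^2+C\sqrt{|\mathcal A|\,t}=\frac{\gamma t}{6}+C\sqrt{|\mathcal A|\,t}.
\]
Thus $|\mathcal A|\ge t/C$. A maximal $2\ell$-separated subset $\{x_j\}$ of $\mathcal A$ has at least $|\mathcal A|/(4\ell)$ elements. The functions $g_j=g(\cdot-x_j)$ have disjoint supports, contained in $(\rho t/2,3\Lambda t)$, and
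\[
\langle L(t)g_j,g_j\rangle=\|g'\|_{L^2}^2-\tfrac32m(x_j)\le-\kappa^2 .
\]
The min-max principle gives the lower bound on $\mathcal N_\kappa(t,(\theta t,t/\theta))$ for small $\theta$. It also shows that this number is at most $\mathcal N_\kappa(t,\R)$. By Proposition \ref{LT} and Lemma \ref{L2}, $\kappa^3\mathcal N_\kappa(t,\R)\le Ct$. Reducing $\theta$ ends the proof.
\end{proof}

\subsection{Stationary solutions above the threshold}

A stationary solution in $H^2(\R)$ solves
\begin{equation}\label{steady}
-v''+6\Delta v=\tfrac92v^2+3f,
\end{equation}
and then belongs to $H^\infty(\R)$. Let $\mathcal S$ be the set of $\Delta>0$ for which \eqref{steady} has a solution $v\in H^2(\R)$ such that
\[
\mathcal H=-\partial_x^2+6\Delta-9v
\]
is positive definite. The contraction principle shows that $\mathcal S$ contains all large $\Delta$. The implicit function theorem shows that it is open.

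\begin{lemma}\label{compact}
Let $\Delta_n\in\mathcal S$ converge to $\Delta>0$, and let $v_n$ be corresponding solutions. Then a subsequence of $v_n$ converges in $H^2(\R)$.
\end{lemma}

\begin{proof}
For $v_n$ the left-hand side of \eqref{flux} vanishes. Using the translates of $\pi^{-1}\sech$ as weights, we see that $v_n$ is bounded in $L^2(x_0,x_0+1)$, uniformly in $n$ and $x_0$. By \eqref{steady}, it is then bounded in $W^{3,\infty}(\R)$.

On $[R_0,\infty)$ we have $(v_n')^2=6\Delta_nv_n^2-3v_n^3$. So, on this half-line, $v_n$ is zero or one of
\[
2\Delta_n\sech^2\big(k_n(x-x_n)\big),\qquad -2\Delta_n\csch^2\big(k_n(x-x_n)\big),\qquad k_n=\sqrt{3\Delta_n/2}.
\]
In the second case $x_n<R_0$, because $v_n$ is bounded. The same is true in the first case. Otherwise $v_n'\mathbf 1_{x>x_n}$ would be a nonzero element of $H^1(\R)$ on which the quadratic form of the positive definite operator $\mathcal H$ vanishes. Hence the $v_n$ decay exponentially at $+\infty$, uniformly in $n$, and likewise at $-\infty$. We conclude by the Arzel\`a-Ascoli theorem and \eqref{steady}.
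\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm kdv}]
Let $\Delta>\Delta_*$ be a limit of points of $\mathcal S$. Lemma \ref{compact} provides a solution $v$ of \eqref{steady} with $\mathcal H\ge0$. Suppose that $\mathcal H$ is not positive definite. Its essential spectrum is $[6\Delta,\infty)$, so $0$ is its lowest eigenvalue. Let $\omega>0$ be the eigenfunction with integral one.

We have $\omega''=(6\Delta-9v)\omega$, and $\omega'/\omega\to\mp\sqrt{6\Delta}$ as $x\to\pm\infty$. Hence $\omega$ is a weight, and for this weight $r=-v$. Then \eqref{flux} gives $J(\omega)=\Delta^2>\Delta_*^2$, which contradicts \eqref{threshold}.

Thus $\mathcal S\cap(\Delta_*,\infty)$ is nonempty, open and closed in $(\Delta_*,\infty)$, so it is the whole interval. If $\Delta_*>0$, Lemma \ref{compact} also gives a solution for $\Delta=\Delta_*$.
\end{proof}

\appendix
\section{Technical tools}

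We use the notations of Section \ref{sec local}.

\begin{proposition}[Poincar\'e inequality]\label{poincare}
If $g'\in L^2(\R)$, then $|g-\int ag|_a\le C\ell\,|g'|_a$, where $C$ depends only on $\omega$.
\end{proposition}

\begin{proof}
By scaling we may assume $a=\omega$ and $\ell=1$. The mean minimises the left-hand side among constants, so it is enough to bound $|g|_\omega$ when $g(0)=0$. By Definition \ref{def weight}, $\int_x^\infty\omega\le C\omega(x)$ for $x\ge0$. Therefore
\[
\int_0^\infty\omega g^2=2\int_0^\infty\Big(\int_x^\infty\omega\Big)gg'\,dx\le C|g|_\omega|g'|_\omega .
\]
The negative half-line is treated in the same way.
\end{proof}

\begin{proposition}[Rellich identity]\label{rellich}
For $F\in C^1(\overline{\Omega(t)})$, bounded with bounded gradient,
\[
\int F|_{z=\zeta}\,N-\frac12\int F|_{z=-1}\,u_b^2=\iint\Big(\frac12(u^2-w^2)F_z-uwF_x\Big).
\]
\end{proposition}

\begin{proof}
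On the surface $\psi_x=u+\zeta_xw$, which gives $N=\frac12(u^2-w^2)+\zeta_xuw$. Since $u_z=w_x$ and $w_z=-u_x$, the field $\big(-uw,\frac12(u^2-w^2)\big)$ is divergence free. Multiply it by $F$ and apply the divergence theorem.
\end{proof}

\begin{proposition}[Vertical averages]\label{bottom}
If $|b|\le\beta a$ and $|b_x|\le\beta\delta a$, then
\[
\Big|\int b\,(Q-u_b)\Big|+\Big|\int b\,\big(Q_2-\tfrac16u_b\big)\Big|\le C\beta\delta\big(|u_b|_a+\sqrt K\big).
\]
\end{proposition}

\begin{proof}
Let $g(z)$ be $1$ or $\frac12(z+1)^2$, and let $\Gamma(x,z)=\int_z^{\zeta}g$. This function vanishes on the surface. On the bottom it equals $h=1+O(\delta)$ or $h^3/6=\frac16+O(\delta)$. Integrating by parts in $z$, using $u_z=w_x$, and then integrating by parts in $x$, we get
\[
\iint bgu=\int b\,\Gamma|_{z=-1}\,u_b-\iint(b\Gamma)_x\,w .
\]
We conclude by the Cauchy-Schwarz inequality, since $|(b\Gamma)_x|\le C\beta\delta a$ and $\int a=1$.
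\end{proof}

\begin{proposition}[Lieb-Thirring inequality \cite{LT}]\label{LT}
For real $q\in L^2(\R)$, the negative eigenvalues $-\kappa_j^2$ of $-\partial_x^2-q$ satisfy $\sum_j\kappa_j^3\le\frac3{16}\int q^2$.
\end{proposition}

\end{document}
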